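\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{A necessary and sufficient condition on the rigid motion for gradient estimates of a generalized Oseen evolution operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T(t,s)$ be the evolution operator of the linearized flow around a rigid body in 3D with translational and angular velocities $\eta(t)$ and $\omega(t)$. Hishida \cite{Hi20} proved $L^q$-$L^r$ decay estimates of $\nabla T(t,s)$ when $\eta,\omega$ are bounded and uniformly H\"older continuous. Among all the motions for which Hansel and Rhandi \cite{HR14} constructed $T(t,s)$, we determine exactly those for which these estimates hold. The criterion is $\gamma_+>1-1/r$, where $\gamma_+$ is a boundary exponent of a one-dimensional heat equation. It is necessary that the region occupied by the body be $1/2$-H\"older continuous in time. This is also sufficient if the H\"older constant is below an explicit number $\kappa_r$, which is best possible. We further obtain all the estimates of the main theorem of \cite{Hi20} for merely measurable velocities of any size in the uniformly local $L^2$ space, where the exponent $2$ cannot be lowered.
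\end{abstract}

\section{Introduction}

Let $D\subset\R^3$ be an exterior domain with $C^{1,1}$-boundary, whose complement is a rigid body moving with translational velocity $\eta(t)$ and angular velocity $\omega(t)$. Seen from the body, the linearized flow obeys
\begin{equation}\label{IVP}
\begin{split}
&\partial_tu=\Delta u+(\eta(t)+\omega(t)\times x)\cdot\nabla u-\omega(t)\times u-\nabla p,\qquad \dv u=0,\\
&u|_{\partial D}=0,\qquad u\to0\ \mbox{ as }|x|\to\infty,\qquad u(\cdot,s)=f
\end{split}
\end{equation}
in $D\times(s,\infty)$. Hansel and Rhandi \cite{HR14} constructed the solution operator $T(t,s)$ under the qualitative assumption
\begin{equation}\label{loc}
\eta,\omega\in C^\theta_{loc}([0,\infty);\R^3)\quad\mbox{for some }\theta\in(0,1).
\end{equation}
Under the stronger assumption
\begin{equation}\label{glob}
\eta,\omega\in C^\theta([0,\infty);\R^3)\cap L^\infty(0,\infty;\R^3),
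\end{equation}
Hishida showed that, for all $t>s\ge0$ and $1<q\le r<\infty$,
\begin{align}
\|T(t,s)f\|_r&\le C(t-s)^{-(3/q-3/r)/2}\|f\|_q,\label{vel}\\
\|\nabla T(t,s)f\|_r&\le C(t-s)^{-(3/q-3/r)/2-1/2}(1+t-s)^{\max\{1/2-3/2r,\,0\}}\|f\|_q.\label{grad}
\end{align}
The first estimate is from \cite{Hi18}. The second one, the case $r=\infty$ of the first, and their counterparts for $T(t,s)^*$ form the main theorem of \cite{Hi20}. That theorem contains the autonomous results of \cite{I,MS,KS,HS,Sh}. Later work has dealt with Lipschitz boundaries \cite{TW}, further regularity \cite{AH} and weighted decay estimates \cite{As}; the recent paper \cite{As} still assumes \eqref{glob}.

In the whole space the corresponding constants do not depend on the motion at all. One may therefore ask what is really needed in place of \eqref{glob}. The purpose of this paper is to give a necessary and sufficient condition. We attach to each motion a number $\gamma_+\in[0,1]$, which measures how fast solutions of the one-dimensional heat equation vanish at a wall that moves like the surface of the body. Theorem \ref{main} says that \eqref{grad} holds if and only if $\gamma_+>1-1/r$. Whereas \eqref{glob} asks the position of the body to be of class $C^{1,\theta}$ in time, the true threshold is $C^{1/2}$, with a critical constant that depends on $r$ (Theorem \ref{sharp}). The velocity estimate \eqref{vel} holds for every $1/2$-H\"older motion, even with $q=r=\infty$ (Theorem \ref{velthm}). Both estimates hold for all exponents, with no continuity of $\eta,\omega$ and no smallness, if
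\begin{equation}\label{L2}
\sup_{t\ge0}\int_t^{t+1}(|\eta|^2+|\omega|^2)\,d\tau\le m<\infty,
\end{equation}
see Theorem \ref{meas}.

The constructions in \cite{HR14,Hi20} treat the drift as a lower order term near the boundary. For our motions it has the same order as the Laplacian, so the main task is to find short time estimates that do not see the size of $\eta,\omega$. We work in the inertial frame and prove a pointwise bound by a blow-up argument. The use of blow-up for the Stokes system, with a pressure estimate that rules out parasitic limits, is due to Abe and Giga \cite{AG} for fixed domains; see also \cite{JSS}. Our limits live in a moving half-space, and we reduce them to the heat equation by the combinations of components found by Ukai \cite{U} for a fixed one. The same blow-up gives the necessity. For large time we use the cut-off decomposition and the duality argument of \cite{Hi18}, together with a short dyadic iteration that requires no estimate of the pressure.

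Section \ref{results} contains the statements. Sections \ref{oneD} and \ref{half} treat the two model problems. Short time estimates are proved in Section \ref{reg}, and decay estimates in Section \ref{decay}. The proofs of the theorems, including the necessity, are completed in Section \ref{proofs}.

\section{Results}\label{results}

We write $B_R(x)$ for open balls, $B_R=B_R(0)$, $\|\cdot\|_q$ for $L^q$-norms and $\langle\cdot,\cdot\rangle$ for pairings. Fix $R_0$ with $K:=\R^3\setminus D\subset B_{R_0}$. The space $L^q_\sigma(D)$ is the closure of the set $C^\infty_{0,\sigma}(D)$ of solenoidal test fields. The Helmholtz projection $P$ onto it is bounded for $1<q<\infty$ \cite{SS}. Put
\[
L(t)u=-P[\Delta u+(\eta+\omega\times x)\cdot\nabla u-\omega\times u]
\]
on $\mathcal Y_q=\{u\in L^q_\sigma\cap W^{1,q}_0\cap W^{2,q}(D);\ |x|\nabla u\in L^q\}$. From the earlier theory we need only the following facts, which are local in time.

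\begin{proposition}[\cite{HR14}, \cite{Hi18}, {\cite[Section 2]{Hi20}}]\label{known}
Suppose \eqref{loc} and let $1<q<\infty$. Then $T(t,s)$ is a strongly continuous evolution operator on $L^q_\sigma(D)$ with the following properties.
\begin{enumerate}
\item For $q\le r<\infty$, \eqref{vel} and \eqref{grad} hold on bounded time intervals, with constants depending on the interval and on the motion.
\item If $q>3/2$ and $f\in C^\infty_{0,\sigma}(D)$, then $u=T(\cdot,s)f\in C^1((s,\infty);L^q_\sigma)$, $u(t)\in\mathcal Y_q$ and $\partial_tu+L(t)u=0$.
\item If $f\in\mathcal Y_q$, then $\partial_sT(t,s)f=T(t,s)L(s)f$.
\item If $f\in L^2_\sigma(D)$, then $\|T(t,s)f\|_2^2+2\int_s^t\|\nabla T(\tau,s)f\|_2^2\,d\tau=\|f\|_2^2$.
\item $T(t,s)^*$ is the evolution operator from time $0$ to time $t-s$ for the reversed motion, whose velocities are $-\eta(t-\cdot)$ and $-\omega(t-\cdot)$.
\end{enumerate}
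\end{proposition}

Define $Q(t)\in SO(3)$ and $\xi(t)\in\R^3$ by $Q'x=Q(\omega\times x)$, $\xi'=Q\eta$, $Q(0)=I$, $\xi(0)=0$. In the inertial frame the body and the fluid occupy
\[
K(t)=\xi(t)+Q(t)K,\qquad D(t)=\R^3\setminus K(t).
\]
Let $d(x,t)$ be the signed distance to $\partial K(t)$, positive in $D(t)$. If $u$ solves \eqref{IVP}, then $Qu(Q^\top(x-\xi),t)$ solves the Stokes system in $D(t)$ and has the same norms. In all the proofs, $u$ and $T(t,s)$ refer to this frame, and fields are extended by zero to $K(t)$. Then $u(t)$ is solenoidal in $\R^3$, and
\begin{equation}\label{weak}
\langle u(t_2),\psi(t_2)\rangle-\langle u(t_1),\psi(t_1)\rangle=\int_{t_1}^{t_2}\big(\langle u,\partial_t\psi\rangle-\langle\nabla u,\nabla\psi\rangle\big)\,dt
\end{equation}
for all solenoidal $\psi\in C^1([t_1,t_2];H^1(\R^3))$ that vanish near $\{(x,t);\,x\in K(t)\}$.

Let $W_\sigma$ be a real Brownian motion with $W_0=0$ and variance $2\sigma$. For $x\in\partial K(t)$, $z>0$ and $0<h\le t$, set
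\[
\Theta_{x,t}(z,h)=\mathbb P\{z+d(x,t-\sigma)+W_\sigma>0\mbox{ for all }\sigma\in[0,h]\}.
\]
Equivalently, $\Theta_{x,t}(z,h)=w(z,t)$, where $w$ is the bounded solution of $\partial_\tau w=\partial_y^2w$ on the moving half-line $y>-d(x,\tau)$ that vanishes at the end point and equals $1$ at $\tau=t-h$. Consider the condition
\begin{equation}\label{S}
\Theta_{x,t}(z,h)\le M\Big(\frac z{\sqrt h}\Big)^\gamma\qquad(t>0,\ x\in\partial K(t),\ z>0,\ 0<h\le\min\{1,t\}).
\end{equation}
Let $\gamma_+$ be the supremum of those $\gamma\in(0,1)$ for which \eqref{S} holds with some $M$, and $\gamma_+=0$ if there are none. Define $\gamma_-$ in the same way, with $d(x,t+\sigma)$ in place of $d(x,t-\sigma)$ and with $t\ge0$, $0<h\le1$.

\begin{theorem}\label{main}
Suppose \eqref{loc} and let $1<r<\infty$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\gamma_+>1-1/r$.
\item[\rm(b)] For every $q\in(1,r]$, \eqref{grad} holds for all $t>s\ge0$ and $f\in L^q_\sigma(D)$.
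\item[\rm(c)] For some $q\in(1,r]$, \eqref{grad} holds for all $t>s\ge 0$ with $t-s\le1$ and all $f\in L^q_\sigma(D)$.
\end{enumerate}
If \eqref{S} holds with $\gamma>1-1/r$, the constant in {\rm(b)} depends only on $\gamma,M,q,r,D$. The same is true of $T(t,s)^*$ with $\gamma_-$ in place of $\gamma_+$.
\end{theorem}

The next two theorems relate $\gamma_\pm$ to the geometric condition
\begin{equation}\label{H}
K(t)\subset K(s)+\overline{B_{\kappa\sqrt{t-s}}}\qquad(0\le s<t\le s+1).
\end{equation}

\begin{theorem}\label{velthm}
Suppose \eqref{loc}. Each of the conditions $\gamma_+>0$ and $\gamma_->0$ is equivalent to \eqref{H} with some $\kappa$. In that case $T(t,s)$ and $T(t,s)^*$ satisfy \eqref{vel} for all $1<q\le r\le\infty$, $t>s\ge0$ and $f\in C^\infty_{0,\sigma}(D)$, with $C=C(\kappa,q,r,D)$.
\end{theorem}

Thus the estimates in the first assertion of \cite[Theorem 2.1]{Hi20} hold if and only if $\gamma_\pm>2/3$, and all the estimates of that theorem hold if and only if $\gamma_\pm=1$.

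For $0<\gamma<1$ let $\kappa_*(\gamma)$ be the positive root $\kappa$ of
\begin{equation}\label{root}
\int_0^\infty\big(1-e^{\kappa\lambda-\lambda^2}\big)\lambda^{-1-\gamma}\,d\lambda=0.
\end{equation}
The integral is positive at $\kappa=0$ and decreases strictly to $-\infty$. For fixed $\kappa$ it tends to $+\infty$ as $\gamma\to0$. Hence $\kappa_*$ is well defined and continuous, and $\kappa_*(0+)=\infty$. Put $\kappa_r=\kappa_*(1-1/r)$. Numerically, $\kappa_2\approx1.08$ and $\kappa_3\approx0.67$.

\begin{theorem}\label{sharp}
Let $1<r<\infty$.
\begin{enumerate}
\item If \eqref{loc} holds and \eqref{H} holds with $\kappa<\kappa_r$, then {\rm(b)} is true.
\item For every $D$ there is a motion with $\omega=0$ and $\eta\in C^\infty([0,\infty))$ that satisfies \eqref{H} with $\kappa=\kappa_r$ and for which {\rm(c)} is false. It also satisfies $\sup_t\int_t^{t+1}|\eta|^a\,d\tau<\infty$ for every $a\in[1,2)$.
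\end{enumerate}
\end{theorem}

When \eqref{loc} is not assumed, a weak solution with data $f\in L^2_\sigma(D(s))$ means a weakly continuous $u:[s,\infty)\to L^2_\sigma(\R^3)$ of class $L^2_{loc}([s,\infty);H^1)$ such that $u(s)=f$, $u(t)=0$ on $K(t)$, and \eqref{weak} holds for time-independent $\psi$.

\begin{theorem}\label{meas}
Let $\eta,\omega$ be measurable and satisfy \eqref{L2}. Then the weak solution exists and is unique. The solution operator $T(t,s)$ and its adjoint satisfy \eqref{vel} for $1<q\le r\le\infty$ and \eqref{grad} for $1<q\le r<\infty$, for all $t>s\ge0$ and $f\in C^\infty_{0,\sigma}(D)$, with $C=C(m,q,r,D)$.
\end{theorem}

\begin{remark}
Since $\Theta_{x,t}$ decreases in $h$, it is enough to check \eqref{S} for $h$ below any fixed number. The proof of Theorem \ref{sharp} therefore gives $\gamma_\pm=1$ whenever the Hausdorff distance between $K(t)$ and $K(t+h)$ is $o(\sqrt h)$ uniformly in $t$. Condition \eqref{H} is necessary for \eqref{grad}; we do not claim that it is necessary for \eqref{vel} alone.
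\end{remark}

Our arguments apply equally to motions given on a finite time interval, with constants independent of its length. By the last assertion of Proposition \ref{known}, each result on $T(t,s)$ thus yields the corresponding result on $T(t,s)^*$.

\section{One-dimensional problem}\label{oneD}

For a continuous function $Y$ with $Y(0)=0$, put
\[
S^z_h=\{z+Y(\sigma)+W_\sigma>0\mbox{ for all }\sigma\in[0,h]\},\qquad\Theta_Y(z,h)=\mathbb P(S^z_h).
\]
This quantity is invariant under parabolic scaling, increases with $z$ and $Y$, and decreases with $h$. If $Y_k\to Y$ uniformly on $[0,h]$, then, for fixed $z$ and large $k$,
\begin{equation}\label{stab}
\Theta_{Y_k}(z/2,h)\le\Theta_Y(z,h)\le\Theta_{Y_k}(2z,h).
\end{equation}
Let $X$ be continuous, and let $w$ be continuous and of polynomial growth on $\{y\ge X(\tau),\,-h\le\tau\le0\}$. Suppose that $w$ is caloric inside, that is, $\partial_\tau w=\partial_y^2w$, and that it vanishes for $y=X(\tau)$. Optional stopping gives, with $Y(\sigma)=X(0)-X(-\sigma)$,
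\begin{equation}\label{rep}
w(X(0)+z,0)=\mathbb E\big[w(X(0)+z+W_h,-h);\,S^z_h\big].
\end{equation}
The first assertion below is classical in the theory of square root boundaries \cite{Br,Uc}.

\begin{lemma}\label{surv}
Let $0<\gamma<1$.
\begin{enumerate}
\item If $Y(\sigma)\le\kappa\sqrt\sigma$ with $\kappa<\kappa_*(\gamma)$, then $\Theta_Y(z,h)\le C(\kappa,\gamma)(z/\sqrt h)^\gamma$.
\item If $\int_0^h|Y'|^2\le m$, then $\Theta_Y(z,h)\le C(m,\gamma)(z/\sqrt h)^\gamma$.
\item Let $w$ be as in \eqref{rep} for every $h$, with $|w|\le C(1+|y|+\sqrt{|\tau|})^\beta$ and $0<\beta<\gamma$. If $\Theta_Y(z,h)\le C(z/\sqrt h)^\gamma$ for all $z,h>0$, then $w(\cdot,0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function
\begin{equation}\label{self}
w_\gamma(y,\tau)=\int_0^\infty\big(1-e^{-\lambda y+\lambda^2\tau}\big)\lambda^{-1-\gamma}\,d\lambda
\end{equation}
is caloric for $\tau<0$, parabolically homogeneous of degree $\gamma$ and strictly increasing in $y$. It vanishes on $y=-\kappa_*(\gamma)\sqrt{-\tau}$, and $w_\gamma(z,0)=c_\gamma z^\gamma$ with $c_\gamma>0$. Formula \eqref{rep} for this curve yields
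\[
c_\gamma z^\gamma\ge h^{\gamma/2}w_\gamma(-\kappa,-1)\Theta_Y(z,h),
\]
which proves the first assertion. The Cameron--Martin formula and the H\"older inequality give $\Theta_Y\le e^{\gamma m/(4-4\gamma)}\Theta_0^\gamma$. Since $\Theta_0(z,h)\le z/\sqrt h$, the second follows. For the third, \eqref{rep} and the H\"older inequality give $|w(X(0)+z,0)|\le C_{z,\vartheta}h^{(\beta-\vartheta\gamma)/2}$ for $h\ge1$ and any $\vartheta\in(0,1)$. Choose $\vartheta>\beta/\gamma$ and let $h\to\infty$.
\end{proof}

\begin{lemma}\label{mult}
Let $|Y(\sigma)|\le\kappa\sqrt\sigma$. There are a constant $C_\kappa$ and a nonnegative function $\alpha\in C_0^\infty((\kappa,\infty))$, depending only on $\kappa$, such that
\begin{align}
\Theta_Y(z,h)&\le C_\kappa\Theta_Y(z,\rho^2)\Theta_Y(\rho,h)&&(0<z\le\rho\le\sqrt h),\label{sub}\\
\Theta_Y(z,1)&\le\mathbb E[\alpha(z+W_1);\,S^z_1]&&(0<z\le1).\label{bump}
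\end{align}
\end{lemma}

\begin{proof}
For bounded nondecreasing $\phi$, the conditional expectation $\mathbb E[\phi(z+W_h)\,|\,S^z_h]$ is nondecreasing in $z$. This follows by the path switching of \cite{KM}. Take independent paths $y,y'$ starting at $z<z'$, and integrate $\phi(y'_h)-\phi(y_h)$ over the event that both survive. Pairs that meet contribute zero, as one sees by exchanging them after their first meeting. For the other pairs the integrand is nonnegative.

Apply this at time $\rho^2$, with $\phi$ the probability of surviving from time $\rho^2$ to time $h$. By the Markov property,
\[
\frac{\Theta_Y(z,h)}{\Theta_Y(z,\rho^2)}\le\frac{\Theta_Y(\rho,h)}{\Theta_Y(\rho,\rho^2)}.
\]
Since $\Theta_Y(\rho,\rho^2)\ge c_\kappa:=\mathbb P\{W_\sigma>\kappa\sqrt\sigma-1\mbox{ on }[0,1]\}>0$, we get \eqref{sub}.

The same monotonicity gives $\mathbb P(z+W_1>L\,|\,S_1^z)\le\mathbb P(1+W_1>L)/c_\kappa\le1/2$ for some $L=L(\kappa)$. Hence the event $S^z_1\cap\{-\kappa\le z+W_1\le L\}$ has probability at least $\Theta_Y(z,1)/2$. Add the drift $(2\kappa+1)\sigma$ to its paths. They still survive, and they now end in $[\kappa+1,L+2\kappa+1]$. The Cameron--Martin density depends only on $W_1$, so it is bounded below on this event in terms of $\kappa$. This proves \eqref{bump} for any $\alpha\ge0$ that is large enough on that interval.
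\end{proof}

We now return to the body. If an isometry $g$ moves the points of $K$ by at most $\ep$, the signed distance functions of $K$ and $gK$ differ by at most $\ep$. In particular,
\begin{equation}\label{speed}
|d(x,t)-d(x,s)|\le\int_s^t(|\eta|+R_0|\omega|)\,d\tau.
\end{equation}

\begin{lemma}\label{geom}
Suppose \eqref{loc}. Condition \eqref{S} implies \eqref{H} with $\kappa=\kappa(\gamma,M)$. Conversely, \eqref{H} implies \eqref{S} with some $\gamma,M$ depending only on $\kappa$. It also implies
\begin{equation}\label{H2}
|d(x,t)-d(x,s)|\le\kappa|t-s|^{1/2}\qquad(x\in\R^3,\ |t-s|\le1)
\end{equation}
with a larger constant $\kappa\ge1$ that depends only on the original one and on $D$.
\end{lemma}

\begin{proof}
Suppose that the inclusion in \eqref{H} with $\kappa=k$ fails for a pair $s<t'$. The function $\tau\mapsto\max_{K(\tau)}d(\cdot,s)$ is locally Lipschitz and vanishes at $s$. So there is a first $t\in(s,t')$ at which it equals $k\sqrt{t-s}$. With $\rho=\sqrt{t-s}$ we obtain $x\in K(t)$ such that
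\begin{equation}\label{first}
d(x,s)=k\rho,\qquad K(\tau)\subset\{d(\cdot,s)\le k\sqrt{\tau-s}\}\quad(s\le\tau\le t).
\end{equation}
It follows that $d(x,t-\sigma)\ge k\rho-k\sqrt{\rho^2-\sigma}\ge k\sigma/(2\rho)$ for $0<\sigma\le\rho^2$, and in particular $x\in\partial K(t)$. The probability that $z+c\sigma+W_\sigma$ stays positive forever is $1-e^{-cz}$. Therefore $\Theta_{x,t}(\rho/k,\rho^2)\ge1-e^{-1/2}$, and \eqref{S} bounds $k$.

Conversely, \eqref{H} gives $d(x,t-\sigma)\le\kappa\sqrt\sigma$ for $x\in\partial K(t)$. Since $\kappa_*(0+)=\infty$, Lemma \ref{surv} yields \eqref{S}.

By subdividing $[s,t]$, we reduce \eqref{H2} to the following claim. If $\ep$ is small and a proper isometry $g$ satisfies $gK\subset K+\overline{B_\ep}$, then $gK=\exp(\zeta)K$ for an infinitesimal rigid motion $\zeta$ with $|\zeta|\le C\ep$. Suppose this fails with $C=k$ for some $g_k$ and $\ep_k\to0$. A subsequence of $g_k$ converges to an isometry that maps the compact set $K$ into, and hence onto, itself. The proper symmetries of $K$ form a closed subgroup. Let $\mathfrak g$ be its Lie algebra and $\mathfrak m$ a linear complement. Then $g_kK=\exp(\zeta_k)K$ with $\zeta_k\in\mathfrak m$, $\zeta_k\to0$ and $|\zeta_k|>k\ep_k$. A limit $\zeta$ of $\zeta_k/|\zeta_k|$ satisfies $\zeta\cdot\nu\le0$ on $\partial K$, where $\nu$ is the outer normal of $K$. As $\int_{\partial K}\zeta\cdot\nu=0$, the field $\zeta$ is tangent to $\partial K$. Thus $\zeta\in\mathfrak g\cap\mathfrak m$, which contradicts $|\zeta|=1$.
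\end{proof}

\section{Half-space problem}\label{half}

For a vector field $v$ and $\tau_1<\tau_2$ we introduce the distribution
\[
\Gamma[v;\tau_1,\tau_2]=v(\tau_2)-v(\tau_1)-\Delta\int_{\tau_1}^{\tau_2}v\,d\tau.
\]
For a Stokes flow it is minus the time integral of the pressure gradient. We write $y=(y',y_3)$.

\begin{proposition}\label{liou}
Let $X$ be continuous on $(-\infty,0]$ with $|X(\tau)|\le C(1+\sqrt{|\tau|})$. For $\tau\le0$, let $v(\tau)$ be solenoidal in $\R^3$ and vanish for $y_3\le X(\tau)$. Suppose that, for all $\tau_1<\tau_2\le0$, the field $\Gamma=\Gamma[v;\tau_1,\tau_2]$ is curl free in $\{y_3>\max_{[\tau_1,\tau_2]}X\}$ and satisfies
\begin{equation}\label{nopar}
\lim_{L\to\infty}\langle\Gamma,L^{-3}\varphi(\cdot/L)\rangle=0\qquad\mbox{for all }\varphi\in C_0^\infty(B_{1/4}(e_3))^3.
\end{equation}
\begin{enumerate}
\item[\rm(I)] If $v$ is continuous and $|v|\le C|y_3-X(\tau)|^\beta$ with $0<\beta<1$, then $v$ is independent of $y'$ and caloric in $\mathcal O=\{y_3>X(\tau)\}$.
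\item[\rm(II)] Suppose that $v=0$ for $\tau\le-1$, that $v$ is continuous for $\tau>-1$, and that there, with some $\mu\in(0,1)$,
\begin{equation}\label{grow}
|v|\le C(1+\tau)^{-3/2}(1+|y|)^3,\qquad\int_E|v(\tau)|\,dy\le CR^3\Big(\frac{|E|}{R^3}\Big)^\mu
\end{equation}
for all $R\ge1$ and measurable $E\subset B_R$. Then $v=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal S_0$ consist of the functions $\chi(y')$ with $\widehat\chi\in C_0^\infty(\R^2\setminus\{0\})$, and let $\Lambda=(-\Delta')^{1/2}$. We test with the fields
\begin{equation}\label{ukai}
A=(\partial_2\chi,-\partial_1\chi,0)\quad\mbox{and}\quad A=(\nabla'\chi,\Lambda\chi),\qquad\chi\in\mathcal S_0.
\end{equation}
We claim that $\int\Gamma\cdot A\,dy'=0$ for $y_3>\max_{[\tau_1,\tau_2]}X$. For the first field this follows from $\curl\Gamma=0$. For the second, call the integral $I(y_3,\chi)$. From $\curl\Gamma=0$ and $\dv\Gamma=0$ we get $\partial_3I(y_3,\chi)=I(y_3,\Lambda\chi)$. Hence $I(y_3+l,e^{-l\Lambda}\chi)$ does not depend on $l\ge0$. Now $\Gamma$ is tempered, and harmonic in the half-space, so it grows at most polynomially in any smaller half-space. On the other hand, $e^{-l\Lambda}\chi$ decays exponentially in the Schwartz topology. The claim follows as $l\to\infty$.

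The claim means that $Z_A=\int v\cdot A\,dy'$ satisfies $\partial_\tau Z_A=\partial_3^2Z_A+Z_{\Delta'A}$ in $\mathcal O$. For fixed $\tau_0\le0$, the function
\begin{equation}\label{zeta}
\zeta(y_3,\tau)=\int v(y,\tau)\cdot e^{(\tau_0-\tau)\Delta'}A\,dy'\qquad(\tau\le\tau_0)
\end{equation}
is therefore caloric in $\mathcal O$, and it vanishes elsewhere. By \eqref{rep},
\begin{equation}\label{comp}
|\zeta(\cdot,\tau_0)|\le e^{(\tau_0-\tau)\partial_3^2}|\zeta(\cdot,\tau)|
\end{equation}
for $\tau<\tau_0$ in case (I), and for $-1<\tau<\tau_0$ in case (II). In case (I) we have $|\zeta|\le Ce^{c\tau}(1+|y_3|)$ with $c>0$, so $\zeta(\cdot,\tau_0)=0$. In case (II), $\zeta$ is smooth in $\mathcal O$ and vanishes for $\tau<-1$. Hence $\zeta(\cdot,\tau)\to0$ a.e. as $\tau\downarrow-1$. Moreover, \eqref{grow} gives $\int_E|\zeta|\,dy_3\le CR^3|E|^\mu$ for $E\subset(-R,R)$. By this uniform integrability the right side of \eqref{comp} tends to zero as $\tau\downarrow-1$. In both cases we conclude that $Z_A\equiv0$.

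Fix $\tau$ and put $J(y_3,\chi)=\int v_3\chi\,dy'$. From $\dv v=0$ and $Z_A=0$,
\[
\partial_3J(y_3,\chi)=\int v'\cdot\nabla'\chi\,dy'=-J(y_3,\Lambda\chi).
\]
So $J(y_3-l,e^{-l\Lambda}\chi)$ does not depend on $l$, and it is zero for large $l$. Thus $v_3$, $\partial_1v_1+\partial_2v_2$ and $\partial_1v_2-\partial_2v_1$ annihilate $\mathcal S_0$. Then so does $v$, which is therefore a polynomial in $y'$ for each $y_3$. In case (I) this polynomial is bounded. In case (II), \eqref{grow} and the Fatou lemma give $\liminf_{R\to\infty}R^{-3}\int_{|y'|<R}|v|\,dy'=0$ for a.e. $y_3$. In both cases $v$ is independent of $y'$.

Now $\Gamma$ depends only on $y_3$. Being solenoidal and curl free above the wall, it is constant there, and the constant is zero by \eqref{nopar}. Hence $v$ is caloric in $\mathcal O$. In case (II), the argument used for $\zeta$ now shows that $v=0$.
\end{proof}

\section{Regularity of the evolution operator}\label{reg}

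In this section we assume \eqref{loc} and \eqref{H2}, and we write $u(t)=T(t,s)f$ with $f\in C^\infty_{0,\sigma}(D(s))$. Fix $r_0\le R_0/2$ so small that normal coordinates are bi-Lipschitz, and $d(\cdot,t)$ is of class $C^{1,1}$, on $\{|d(\cdot,t)|\le r_0\}$. For all $x,\ep,R$ we have
\begin{equation}\label{layer}
\big|\{|d(\cdot,t)|\le\ep\}\cap B_R(x)\big|\le C\ep R^2.
\end{equation}
We first bound the time integral of the pressure gradient by the values of $u$ in a thin layer.

\begin{lemma}\label{press}
Let $2<b<3$ and $s\le t_1<t_2\le t_1+1$. Put $\ep=\kappa\sqrt{t_2-t_1}$ and $\ell=d(x,t_2)$, and assume $40\ep\le\min\{\ell,r_0\}$. Then, for all $\varphi\in C_0^\infty(B_{\ell/2}(x))^3$,
\[
|\langle\Gamma[u;t_1,t_2],\varphi\rangle|\le C\|\varphi\|_{3/b}\sup_{t_1\le t\le t_2}\int_\Sigma\frac{|u(y,t)|}{|x-y|^b}\,dy,
\]
where $\Sigma=\{|d(\cdot,t_2)|\le7\ep\}$ and $C=C(b,D)$.
\end{lemma}

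\begin{proof}
We may assume $D(t_2)=D$. Write $d=d(\cdot,t_2)$ and $P\varphi=\varphi-\nabla\pi$. We first show that
\begin{equation}\label{neu}
|\nabla\pi(y)|\le C|x-y|^{-b}\|\varphi\|_{3/b}\qquad(0<d(y)\le10\ep).
\end{equation}
Such a point $y$ is at distance at least $|x-y|/3$ from the support of $\varphi$. With $R=\min\{r_0,|x-y|/3\}$, the function $\pi$ is harmonic in $D\cap B_R(y)$ and has zero Neumann data on $\partial D$. The local Schauder estimate for the Neumann problem gives
\[
|\nabla\pi(y)|\le CR^{-3/q}\|\nabla\pi\|_{L^q(D\cap B_R(y))}\qquad(1<q<\infty).
\]
If $|x-y|\le15R_0$, we take $q=3/b$ and use the boundedness of $P$. Otherwise, the support of $\varphi$ lies in $\{|z|\ge|x-y|/5\}$, and we argue by duality. If $g\in L^2(D)$ is supported in $B_{2R_0}$, then outside this ball $Pg$ is a square integrable harmonic gradient with zero flux. Expansion in spherical harmonics gives $|Pg(z)|\le C|z|^{-3}\|g\|_2$ for $|z|\ge3R_0$. Consequently,
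\[
\|\nabla\pi\|_{L^2(D\cap B_{2R_0})}\le C|x-y|^{-3}\|\varphi\|_1\le C|x-y|^{-3}\ell^{3-b}\|\varphi\|_{3/b}.
\]
Taking $q=2$ and using $\ell\le2|x-y|$, we obtain \eqref{neu}.

Next we move $P\varphi$ away from the body. Let $\Phi:D\to\{d>3\ep\}$ be the identity on $\{d\ge6\ep\}$, and let it send a point at distance $d<6\ep$ along its normal to distance $3\ep+d/2$. It is bi-Lipschitz uniformly in $\ep$. Define $\psi_0$ by
\[
\psi_0\circ\Phi=(\det\nabla\Phi)^{-1}(\nabla\Phi)P\varphi,\qquad\psi_0=0\ \mbox{ on }\{d\le3\ep\}.
\]
This field is solenoidal in $\R^3$, because $\int\psi_0\cdot\nabla g=\int_DP\varphi\cdot\nabla(g\circ\Phi)=0$ for test functions $g$. Extend $\pi$ into $K$ as a Lipschitz function that is constant along normals in $\{-r_0\le d\le0\}$.

In $\{d<9\ep\}$, replace $\psi_0$ and $\pi$ by their convolutions with a radial mollifier of radius $\ep$. By the mean value property this changes nothing in $\{7\ep<d<9\ep\}$. So we obtain smooth functions $\psi$ and $\widetilde\pi$ on $\R^3$, with $\psi,\nabla\widetilde\pi\in H^2$. The field $\psi$ is solenoidal and vanishes on $\{d\le2\ep\}$. The field $H=\psi-\varphi+\nabla\widetilde\pi$ vanishes on $\{d>7\ep\}$, and by \eqref{neu},
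\[
|H(y)|+\ep^2|\Delta H(y)|\le C|x-y|^{-b}\|\varphi\|_{3/b}\qquad(y\in\Sigma).
\]
By \eqref{H2}, $\{d\le-\ep\}\subset K(t)\subset\{d\le\ep\}$ for $t\in[t_1,t_2]$. Hence \eqref{weak} gives $\langle\Gamma,\psi\rangle=0$. Also $\langle\Gamma,\nabla\widetilde\pi\rangle=0$, since $u$ is solenoidal. Thus $\langle\Gamma,\varphi\rangle=-\langle\Gamma,H\rangle$, and only the values of $u$ in $\Sigma$ enter the right side. As $t_2-t_1\le\ep^2$, the lemma follows.
\end{proof}

Fix $a\in(1,\infty)$ and put $\mu=1-1/a$, $b=3-\mu/2$ and
\[
\M F(x,\rho)=\sup_{R>\rho}\Big(\frac1{|B_R|}\int_{B_R(x)}|F|^a\,dy\Big)^{1/a}\qquad(\rho\ge0).
\]
Inclusion of balls gives
\begin{equation}\label{M1}
\M F(y,\sigma)\le\Big(1+\frac{\rho+|x-y|}\sigma\Big)^3\M F(x,\rho).
\end{equation}
For $E\subset B_R(x)$ we have
\begin{equation}\label{M2}
\int_E\M F(y,\rho)\,dy\le CR^3\Big(\frac{|E|}{R^3}\Big)^\mu\M F(x,\max\{R,\rho\}).
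\end{equation}
Indeed, radii larger than $R$ are covered by \eqref{M1}. Smaller radii see only $F1_{B_{2R}(x)}$, and for them we integrate the weak $(1,1)$ bound of the Hardy--Littlewood maximal function. Summing \eqref{M2} over $R=2^j\ell$ and using \eqref{layer}, we find, in the situation of Lemma \ref{press},
\begin{equation}\label{M3}
\int_\Sigma\frac{\M F(y,\rho)}{|x-y|^b}\,dy\le C\ep^\mu\ell^{-\mu/2}\M F(x,\max\{\ell,\rho\}).
\end{equation}

Consider now a sequence of motions satisfying \eqref{H2} with the same $\kappa$, solutions $u_k$, points $(x_k,t_k)$ and numbers $\rho_k\to0$. With $d$ denoting the distance for the $k$-th motion, we rescale by
\begin{equation}\label{scale}
v_k(y,\tau)=u_k(x_k+\rho_ky,t_k+\rho_k^2\tau),\qquad d_k(y,\tau)=\rho_k^{-1}d(x_k+\rho_ky,t_k+\rho_k^2\tau).
\end{equation}
If $d_k(0,0)$ is bounded, a subsequence of $d_k$ converges locally uniformly. Because $\partial D$ is of class $C^{1,1}$, the limit has the form $n(\tau)\cdot y-X(\tau)$ with $|n|=1$. Because \eqref{H2} is uniform in $x$, the vector $n$ is constant. After a rotation of coordinates we thus have
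\begin{equation}\label{flat}
d_k(y,\tau)\to y_3-X(\tau),\qquad|X(\tau)-X(\tau')|\le\kappa|\tau-\tau'|^{1/2}.
\end{equation}

\begin{proposition}\label{point}
Suppose \eqref{S}, and let $0<\beta<\gamma$. There are $h_0\in(0,1]$ and $C$, depending only on $\gamma,M,\beta,a,D$, such that
\begin{equation}\label{pw}
|u(x,t)|+\delta\sqrt{t-s}\,|\nabla u(x,t)|\le C\delta^\beta\M f(x,\sqrt{t-s})
\end{equation}
for $0<t-s\le h_0$ and $x\in D(t)$, where $\delta=\delta(x,t)=\min\{1,d(x,t)/\sqrt{t-s}\}$.
\end{proposition}

\begin{proof}
{\it Step 1. Reduction.} If a cylinder $B_\rho(x)\times[t-\rho^2,t]$ lies in the fluid region, then
\begin{equation}\label{int}
|\nabla u(x,t)|\le C\rho^{-1}\sup|u|,
\end{equation}
with the supremum taken over the cylinder. This follows from interior estimates for the heat equation satisfied by $\curl u$ and for $-\Delta u=\curl\curl u$. Taking $\rho=\delta\sqrt{t-s}/(4\kappa)$ and using \eqref{M1}, we see that it suffices to estimate $|u|$.

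Let $F=|f|+c$ with an arbitrary $c>0$, and put
\[
N=\sup\Big\{\frac{|u(x,t)|}{\delta^\beta\M F(x,\sqrt{t-s})};\ 0<t-s\le h_0,\ x\in D(t)\Big\}.
\]
This number is finite. Indeed, in the frame of the body $u(t)=f-\int_s^tT(t,\tau)L(\tau)f\,d\tau$. By Proposition \ref{known}, $u$ is thus bounded on $[s,s+1]$ in $W^{1,q}_0$ for every $q<\infty$, and hence in $C^\beta$. We have to bound $N$ independently of the motion, of $s$, of $f$ and of $c$.

If this is impossible for every $h_0$, there is a sequence of examples with $h_0=1/k$ and $N_k\ge k$. We shift each initial time to $0$. Choose $(x_k,t_k)$ where the quotient exceeds $N_k/2$, put $\delta_k=\delta(x_k,t_k)$, and normalize so that
\[
N_k\delta_k^\beta\M F_k(x_k,\sqrt{t_k})=1.
\]
Along a subsequence, one of the following cases occurs.

(I) $\delta_k\to0$. We take $\rho_k=d(x_k,t_k)$ in \eqref{scale}. By \eqref{M1},
\begin{equation}\label{bI}
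|v_k|\le C|d_k|^\beta\qquad(|y|\le\delta_k^{-1},\ -\delta_k^{-2}/2\le\tau\le0).
\end{equation}

(II) $\inf\delta_k>0$. We take $\rho_k=\sqrt{t_k}$, so that the initial time becomes $\tau=-1$. By \eqref{M1} and \eqref{M2}, the $v_k$ satisfy \eqref{grow} uniformly, and the first bound holds with the extra factor $\min\{1,|d_k|/\sqrt{1+\tau}\}^\beta$. Since $|f_k|\le\M F_k(\cdot,0)$, the second bound holds at $\tau=-1$ with the extra factor $1/N_k$. So $v_k(-1)\to0$ in $L^1_{loc}$.

In both cases $|v_k(0,0)|\ge1/2$.

{\it Step 2. Compactness.} Let $\ep=\kappa\sqrt{\tau_2-\tau_1}$, $\ell=d_k(y,\tau_2)\ge40\ep$ and $\varphi\in C_0^\infty(B_{\ell/2}(y))^3$. Lemma \ref{press}, \eqref{M3} and \eqref{M1} give
\begin{equation}\label{res}
|\langle\Gamma[v_k;\tau_1,\tau_2],\varphi\rangle|\le C(1+\ep)\ep^\mu\ell^{-\mu/2}\Big(1+\frac{1+|y|}\ell\Big)^3\|\varphi\|_{3/b}.
\end{equation}
This holds for $y,\tau_1,\tau_2$ in any bounded set once $k$ is large, with $C$ independent of the set. In case (I) we have used $|u_k|\le CN_k(\ep\delta_k)^\beta\M F_k(\cdot,\sqrt{t_k/2})$ in the layer. In case (II), where $\tau_1\ge-1$, we have used $|u_k|\le N_k\M F_k(\cdot,0)$.

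Work on a compact set, contained in $\{\tau>-1\}$ in case (II). Where $d_k$ is small or negative, $v_k$ is uniformly small. Where $d_k$ is bounded below, $v_k$ is uniformly Lipschitz in $y$ by \eqref{int}, and its averages against a fixed mollifier are equicontinuous in $\tau$ by \eqref{res}. Hence a subsequence converges locally uniformly to a continuous field $v$, and $|v(0,0)|\ge1/2$. In case (II) we set $v=0$ for $\tau\le-1$. Then $\Gamma[v_k;\tau_1,\tau_2]\to\Gamma[v;\tau_1,\tau_2]$ as distributions, also for $\tau_1=-1$.

{\it Step 3. The limit vanishes at the origin.} Suppose that $d_k(0,0)\to\infty$, which can happen only in case (II). Then \eqref{res} with $y=0$ shows that $v$ solves the heat equation in the whole space. It vanishes for $\tau\le-1$ and satisfies \eqref{grow}, so $v=0$.

Otherwise we may assume \eqref{flat}; in case (II) we continue $X$ as a constant for $\tau\le-1$. By \eqref{weak}, $\Gamma[v;\tau_1,\tau_2]$ is curl free above the wall. By \eqref{res} with $y=Le_3$, the pairing in \eqref{nopar} is $O(L^{-\mu})$. So Proposition \ref{liou} applies. In case (II) it gives $v=0$.

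In case (I) it shows that $v=v(y_3,\tau)$ is caloric above the wall. Here $X(0)=-1$, and the point of $\partial K(t_k)$ nearest to $x_k$ tends to $-e_3$ after rescaling. By \eqref{S} at these points and \eqref{stab}, the path $Y(\sigma)=X(0)-X(-\sigma)$ satisfies $\Theta_Y(z,h)\le M(2z/\sqrt h)^\gamma$ for all $z,h>0$. Now \eqref{bI} and the third assertion of Lemma \ref{surv} give $v(0,0)=0$. In every case we have reached a contradiction.
\end{proof}

\begin{corollary}\label{short}
Suppose \eqref{S}. Then \eqref{vel} holds for $1<q\le r\le\infty$ and $t-s\le h_0$, with some $h_0>0$. If $1-1/r<\gamma$, so does \eqref{grad}. For $q<\infty$, both extend to $f\in L^q_\sigma$ and $t-s\le2$. The constants and $h_0$ depend only on $\gamma,M,q,r,D$.
\end{corollary}

\begin{proof}
Take $a<q$ and $\rho=\sqrt{t-s}$. The maximal theorem and the H\"older inequality give $\|\M f(\cdot,\rho)\|_r\le C\rho^{-(3/q-3/r)}\|f\|_q$, whence \eqref{vel}. For \eqref{grad}, choose $\beta\in(1-1/r,\gamma)$. On a cube of side $\rho$, the function $\M f(\cdot,\rho)$ is comparable to a constant by \eqref{M1}. By \eqref{layer}, the integral of $\delta^{(\beta-1)r}$ over the fluid part of the cube is at most $C\rho^3$. Summing over cubes, we get $\|\nabla u(t)\|_r\le C\rho^{-1}\|\M f(\cdot,\rho)\|_r$ from \eqref{pw}. The extension follows from density and the semigroup property.
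\end{proof}

\section{Decay of the evolution operator}\label{decay}

We continue to assume \eqref{loc} and \eqref{H2}. The latter is invariant under time reversal. By Lemma \ref{geom}, the velocity estimate of Corollary \ref{short} is therefore available for both $T$ and $T^*$.

We let the cut-off follow an averaged path. By \eqref{H2}, $|\xi(t)-\xi(s)|\le2R_0+\kappa$ for $|t-s|\le1$. Put $c(t)=\int_t^{t+1}\xi\,d\tau$, continuing $\xi$ as a constant if the time interval is finite. Then $|c'|\le2R_0+\kappa$ and $K(t)\subset B_R(c(t))$ with $R=3R_0+\kappa$. Set $G(t)=B_{3R}(c(t))$.

Take $\phi\in C_0^\infty(B_{3R})$ with $\phi=1$ on $B_{2R}$, and let $\mathbb B$ be the Bogovskii operator on $\{R<|x|<3R\}$. It preserves test functions and inverts the divergence on functions of mean zero. It is bounded from $W^{k,q}_0$ to $W^{k+1,q}_0$ and from $(W^{1,q'})^*$ to $L^q$, see \cite{GHH}. For solenoidal $U$ put
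\[
\mathcal CU=(1-\phi)U+\mathbb B[U\cdot\nabla\phi],
\]
and let $\mathcal C_t$ be this operator centered at $c(t)$. If $(\Delta\mp\partial_t)U=0$, then $(\Delta\mp\partial_t)\mathcal C_tU$ is solenoidal and supported in $G(t)\setminus B_R(c(t))$, and
\begin{equation}\label{comm}
\|(\Delta\mp\partial_t)\mathcal C_tU\|_q\le C\|U(t)\|_{W^{1,q}(G(t))}\qquad(1<q<\infty).
\end{equation}
The negative order bound is used here for the term $\mathbb B[\Delta U\cdot\nabla\phi]$.

Let $f\in C^\infty_{0,\sigma}(D(s))$ and $U(t)=e^{(t-s)\Delta}f$. Put $f_0=f-\mathcal C_sf$, which is supported in $G(s)$, and $F=(\Delta-\partial_t)\mathcal C_tU$. Differentiating $T(t,\tau)\mathcal C_\tau U(\tau)$ in $\tau$, we obtain, as in \cite{Hi18},
\begin{equation}\label{duh}
T(t,s)f=\mathcal C_tU(t)+T(t,s)f_0+\int_s^tT(t,\tau)F(\tau)\,d\tau.
\end{equation}
The first term satisfies \eqref{vel} for $1<q\le r\le\infty$. For $2\le q\le\infty$ we have
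\begin{equation}\label{force}
\|f_0\|_2\le C\|f\|_q,\qquad\|F(s+\sigma)\|_2\le C\|f\|_q\begin{cases}\sigma^{-1/2},&\sigma\le1,\\ \sigma^{-3/2q},&\sigma>1.\end{cases}
\end{equation}

\begin{lemma}\label{led}
If $g\in L^2_\sigma(D(s))$ is supported in $G(s)$, then
\[
\|T(t,s)g\|_2\le C(1+t-s)^{-3/4}\|g\|_2.
\]
\end{lemma}

\begin{proof}
By time reversal we may treat the adjoint instead. Let $g\in L^2_\sigma(D(t))$ be supported in $G(t)$ with $\|g\|_2=1$, and let $v(\tau)=T(t,\tau)^*g$. For $0\le\sigma,L\le t$ put
\[
e(\sigma)=\|v(t-\sigma)\|_2,\quad e_0(\sigma)=\|v(t-\sigma)\|_{L^2(G(t-\sigma))},\quad I(L)=1+\int_0^Le_0\,d\sigma.
\]
Pair \eqref{duh} with $g$, take the supremum over $\|f\|_2\le1$, and use \eqref{force}. This gives
\[
e(\sigma)\le C\sigma^{-3/4}+Ce_0(\sigma)+C\int_0^\sigma(\sigma-\sigma')^{-3/4}e_0(\sigma')\,d\sigma'.
\]
We integrate over $(0,L)$ with $L\ge1$. Since $e$ is nonincreasing, we find $e(L)\le CL^{-3/4}I(L)$. The energy relation and the Sobolev inequality give $\int_L^te_0^2\,d\sigma\le Ce(L)^2$. Hence
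\[
I(\min\{2L,t\})\le I(L)+CL^{1/2}e(L)\le(1+CL^{-1/4})I(L).
\]
As $I(1)\le2$ and $\prod_j(1+C2^{-j/4})<\infty$, the function $I$ is bounded. Thus $e(L)\le CL^{-3/4}$.
\end{proof}

We shall use an elementary convolution bound. Let $k_i(\sigma)=\sigma^{-b_i}(1+\sigma)^{b_i-a_i}$ with $0\le b_i<1$ for $i=1,2$. If $0\le a_0\le\min\{a_1,a_2\}$ and $a_1+a_2-a_0>1$, then
\begin{equation}\label{conv}
\int_0^Lk_1(L-\sigma)k_2(\sigma)\,d\sigma\le CL^{-a_0}\qquad(L\ge h_0).
\end{equation}
Indeed, $k_1(L-\sigma)\le CL^{-a_0}(1+\sigma)^{a_0-a_1}$ for $\sigma<L/2$, and the other half is symmetric.

\begin{proposition}\label{veldec}
$T$ and $T^*$ satisfy \eqref{vel} for all $t>s\ge0$ and $1<q\le r\le\infty$, with $C=C(\kappa,q,r,D)$.
\end{proposition}

\begin{proof}
Suppose that $\|T(t,s)f\|_\infty\le C(t-s)^{-\vartheta}\|f\|_2$ for $t-s\ge1$. For $\vartheta=0$ this follows from Corollary \ref{short} and the energy relation. For $g$ as in Lemma \ref{led}, the semigroup property and Corollary \ref{short} then give
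\[
\|T(t,s)g\|_\infty\le C(t-s)^{-3/4}(1+t-s)^{-\vartheta}\|g\|_2\qquad(t>s).
\]
Insert this and \eqref{force} with $q=2$ into \eqref{duh}. Starting from $\vartheta=0$, we obtain the hypothesis with $\vartheta=1/2$. A second application, with \eqref{conv}, yields $\vartheta=3/4$. By interpolation, \eqref{vel} holds for $q=2\le r\le\infty$. For the same $g$ it follows that
\[
\|T(t,s)g\|_r\le C(t-s)^{-(3/2-3/r)/2}(1+t-s)^{-3/4}\|g\|_2.
\]
Now let $2\le q\le r\le\infty$ and $t-s\ge h_0$. We use \eqref{duh} again, and \eqref{conv} with $a_1=(3-3/r)/2$, $a_2=3/2q$ and $a_0=a_1+a_2-3/2$. This gives \eqref{vel}. The same holds for $T^*$. Duality gives the case $1<q\le r\le2$, and the semigroup property gives $q<2<r$.
\end{proof}

\begin{proposition}\label{graddec}
If \eqref{S} holds with $\gamma>1-1/r$, then \eqref{grad} holds for all $t>s\ge0$ and $1<q\le r$, with $C=C(\gamma,M,q,r,D)$.
\end{proposition}

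\begin{proof}
By Corollary \ref{short}, Proposition \ref{veldec} and the semigroup property, we may assume $q=r$ and $L=t-s\ge2$. Let $f\in C^\infty_{0,\sigma}(D(s))$ with $\|f\|_r=1$, and put $a_0=\min\{1/2,3/2r\}$. We must show that $\|\nabla u(t)\|_r\le CL^{-a_0}$. With $w=u(t-1)$, Proposition \ref{veldec} gives
\[
\|w\|_\infty\le CL^{-3/2r},\qquad\|u(\tau)\|_{L^r(G(\tau))}\le C(1+\tau-s)^{-3/2r}.
\]
By density, \eqref{duh} applies on $[t-1,t]$ with data $w$. There $\|f_0\|_r\le C\|w\|_\infty$ and $\|F(t-1+\sigma)\|_r\le C\sigma^{-1/2}\|w\|_\infty$. Corollary \ref{short} yields
\[
\|\nabla u(t)\|_r\le C\|\nabla e^\Delta w\|_r+C\|w\|_\infty.
\]
To estimate the first term, take $\Psi\in C_0^\infty(\R^3)^{3\times3}$ with $\|\Psi\|_{r'}=1$. Put $V(\tau)=e^{(t-\tau)\Delta}P_{\R^3}\dv\Psi$, where $P_{\R^3}$ is the Helmholtz projection in $\R^3$. For $\tau\le t-1$,
\[
\|V(\tau)\|_{r'}\le C(t-\tau)^{-1/2},\qquad\|V(\tau)\|_{W^{1,\infty}}\le C(t-\tau)^{-2+3/2r}.
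\]
We use $\psi=\mathcal C_\tau V$ in \eqref{weak} on $[s,t-1]$. By \eqref{comm},
\begin{align*}
|\langle\nabla e^\Delta w,\Psi\rangle|&\le C\|w\|_\infty+|\langle w,\mathcal C_{t-1}V(t-1)\rangle|\\
&\le CL^{-3/2r}+CL^{-1/2}+C\int_s^{t-1}(t-\tau)^{-2+3/2r}(1+\tau-s)^{-3/2r}\,d\tau.
\end{align*}
By \eqref{conv}, the right side is at most $CL^{-a_0}$.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

Theorem \ref{velthm} follows from Proposition \ref{veldec} and from Lemma \ref{geom}, applied to the motion and to its reversals.

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{geom} and Proposition \ref{graddec} show that (a) implies (b), and (b) contains (c). Assume (c). We use the rescaling \eqref{scale}, with $\rho_k\le1$, for the solutions determined by
\begin{equation}\label{data}
v_k(y,-1)=f(y):=\alpha(y_3)A(y'),\qquad A=(\partial_2\chi,-\partial_1\chi,0).
\end{equation}
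Here $\chi\in C_0^\infty(\R^2)$ and $\alpha\in C_0^\infty(\R)$ are fixed and not identically zero, and $\alpha\ge0$. Put $c_0=\int A\cdot e^{\Delta'}A\,dy'>0$. By (c) and scaling,
\begin{equation}\label{scaled}
\|\nabla v_k(0)\|_r\le C\|f\|_q
\end{equation}
whenever the support of $f$ lies in the fluid at $\tau=-1$.

{\it Step 1. Condition \eqref{H} holds.} If not, then for every $k$ the inclusion with $\kappa=k$ fails for some pair of times at most $k^{-4}$ apart. We obtain $s_k,t_k,x_k,\rho_k$ as in \eqref{first}, with $k\rho_k\to0$. Rotate the coordinates so that $\nabla d(x_k,s_k)=e_3$. Then
\[
g_k(y):=\rho_k^{-1}d(x_k+\rho_ky,s_k)-k\to y_3
\]
locally uniformly. By \eqref{first}, the rescaled body at time $\tau$ lies in $\{g_k\le-k(1-\sqrt{1+\tau})\}$. So each compact subset of $\R^3\times[-1,0)$, or of $\{y_3>0\}\times[-1,0]$, lies in the fluid for large $k$. Moreover $d_k(\cdot,0)\to y_3$, because $x_k\in\partial K(t_k)$ and any limiting half-space lies in $\{y_3\le0\}$.

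By the energy relation we may assume that $v_k\to v$ weakly$^*$ in $L^\infty(-1,0;L^2_\sigma(\R^3))$ and that $v_k(0)\to V$ weakly in $L^2$. By \eqref{weak}, $v$ solves the Stokes system in $\R^3$ with data $f$, so $v=e^{(1+\tau)\Delta}f$. Using \eqref{weak} up to $\tau=0$, we find $\langle V-e^\Delta f,\psi\rangle=0$ for all $\psi\in C^\infty_{0,\sigma}(\{y_3>0\})$. Taking $\psi=\phi(y_3)A(y')$, and noting that $V=0$ for $y_3<0$, we obtain
\[
\int V\cdot A\,dy'=\begin{cases}c_0(e^{\partial_3^2}\alpha)(y_3),&y_3>0,\\0,&y_3<0.\end{cases}
\]
This function jumps at $y_3=0$. But $\nabla V\in L^r(\R^3)$ by \eqref{scaled}, a contradiction. Thus \eqref{H} holds. By Lemma \ref{geom}, we have \eqref{H2}, and \eqref{S} with some $\gamma>0$.

{\it Step 2. A bound for limit paths.} Let $x_k\in\partial K(t_k)$, $\rho_k\to0$ and $\rho_k^2\le t_k$. Along a subsequence we have \eqref{flat} with $X(0)=0$. The paths $Y_k(\sigma)=d_k(0,-\sigma)$ then converge to $Y(\sigma)=-X(-\sigma)$ uniformly on $[0,1]$. We claim that
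\begin{equation}\label{hardy}
\int_0^1\Big(\frac{\Theta_Y(z,1)}z\Big)^rdz\le C_1,
\end{equation}
with $C_1$ independent of the sequence.

In \eqref{data} take the function $\alpha$ of Lemma \ref{mult}. Its support lies above $X(-1)$, so $f$ is admissible for large $k$. Proposition \ref{point} gives $|v_k|\le C\min\{1,|d_k|/\sqrt{1+\tau}\}^\beta$ for some $\beta>0$. Step 2 of its proof applies, with $\M F_k$ replaced by a constant. We get a bounded limit $v$, with locally uniform convergence for $\tau>-1$, and we set $v(-1)=f$. By \eqref{weak}, $\Gamma[v;\tau_1,\tau_2]$ is curl free above the wall for $-1\le\tau_1<\tau_2\le0$.

As in Section \ref{half}, the function $\zeta$ in \eqref{zeta}, with $\tau_0=0$ and the present $A$, is caloric above the wall and vanishes elsewhere. It is bounded, and continuous for $\tau>-1$. On $y_3>X(-1)$ it takes the initial value $c_0\alpha$ in the sense of distributions, hence locally uniformly. Letting $h\uparrow1$ in \eqref{rep} and using \eqref{bump}, we find
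\[
\zeta(z,0)=c_0\mathbb E[\alpha(z+W_1);\,S_1^z]\ge c_0\Theta_Y(z,1)\qquad(0<z\le1).
\]
By \eqref{scaled}, $\|\partial_3\zeta(\cdot,0)\|_r\le C\|f\|_q\|A\|_{r'}$. Since $\zeta(0,0)=0$, the Hardy inequality gives \eqref{hardy}.

{\it Step 3. Gain of a power.} We pass from integrability to geometric decay, in the spirit of Datko's theorem \cite{Da}. Let $\gamma_0=1-1/r$, and choose $\lambda_0\in(0,1/4)$ with $(4C_\kappa)^{-r}\log\frac1{4\lambda_0}>C_1$. By \eqref{hardy}, each limit path $Y$ admits $z\in[2\lambda_0,1/2]$ with $\Theta_Y(z,1)\le z^{\gamma_0}/(4C_\kappa)$. By \eqref{stab} and contradiction, there is $\rho_*\in(0,1]$ with the following property. For all $t>0$, $x\in\partial K(t)$ and $\rho\le\min\{\rho_*,\sqrt t\}$, some $\lambda\in[\lambda_0,1/4]$ satisfies
\[
\Theta_{x,t}(\lambda\rho,\rho^2)\le\lambda^{\gamma_0}/(2C_\kappa).
\]
Choose $\gamma\in(\gamma_0,1)$ with $\lambda_0^{\gamma-\gamma_0}\ge1/2$. For $\rho^2\le h\le\min\{\rho_*^2,t\}$, \eqref{sub} gives
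\[
\Theta_{x,t}(\lambda\rho,h)\le\lambda^\gamma\Theta_{x,t}(\rho,h).
\]
Iterating from $\rho=\sqrt h$ and using monotonicity in $z$, we obtain $\Theta_{x,t}(z,h)\le\lambda_0^{-\gamma}(z/\sqrt h)^\gamma$. By monotonicity in $h$, \eqref{S} holds with this $\gamma$. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $\kappa<\kappa_r$, then $\kappa<\kappa_*(\gamma)$ for some $\gamma>1-1/r$. The first assertion follows from Lemma \ref{surv} and Theorem \ref{main}.

For the second, let $\eta=\eta_3e_3$, where $\eta_3$ is smooth and supported in the intervals $(2j-1,2j)$, $j\ge1$. On these intervals we require
\[
0\le\eta_3(t)\le\frac{\kappa_r}{2\sqrt{2j-t}},\qquad\mbox{with equality on }[2j-1/2,\,2j-4^{-j}].
\]
Then \eqref{H} holds with $\kappa=\kappa_r$, and $\eta$ has the stated integrability. Let $x_j$ be a highest point of $K(2j)$. Then
\[
d(x_j,2j-\sigma)=\int_{2j-\sigma}^{2j}\eta_3\,dt\to Y(\sigma):=\kappa_r\sqrt\sigma
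\]
uniformly on $[0,1/2]$. If (c) were true, \eqref{S} would hold with some $\gamma>1-1/r$. By \eqref{stab} and the scale invariance of $Y$, we would have $\Theta_Y(z,h)\le M(2z/\sqrt h)^\gamma$ for all $z,h>0$. The third assertion of Lemma \ref{surv} would then force the function $w_{1-1/r}$ of \eqref{self} to vanish at $\tau=0$, which it does not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{meas}]
By mollification we obtain smooth velocities that satisfy \eqref{L2} and converge to $\eta,\omega$ in $L^2_{loc}$. The corresponding positions, normalized to agree with the given one at time $s$, converge locally uniformly. By \eqref{speed} and the second assertion of Lemma \ref{surv}, these motions and their reversals satisfy \eqref{S} for every $\gamma<1$, with $M=M(m,\gamma,R_0)$. By Theorems \ref{main} and \ref{velthm}, their evolution operators $T_k$ and the adjoints satisfy the asserted estimates uniformly in $k$.

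By the energy relation, a subsequence of $u_k=T_k(\cdot,s)f$ converges weakly in $L^2_{loc}([s,\infty);H^1)$, and weakly in $L^2$ at rational times. For any $t$ and $\psi\in C^\infty_{0,\sigma}(D(t))$, the functions $\langle u_k(\cdot),\psi\rangle$ are uniformly Lipschitz near $t$, by \eqref{weak}. Also, if $t_k\to t$, every weak limit point of $u_k(t_k)$ lies in $L^2_\sigma(D(t))$. Hence $u_k(t)$ converges weakly for every $t$, and the limit is a weak solution. Once uniqueness is known, $T_k(t,s)\to T(t,s)$ in the weak operator topology. The estimates for $T$ and $T^*$ then follow by lower semicontinuity.

To prove uniqueness, let $u$ be a weak solution with $f=0$. For $t<s$, put $u=0$ and keep the body at rest. By \eqref{speed}, \eqref{H2} holds. Choose $n\in C_0^\infty(\R^3)^3$ with $n\cdot\nu\ge3\kappa$ on $\partial K$. For small $\ep$ set
\[
\Phi_\ep(x)=x-\ep n(x),\qquad\Pi_\ep w=(\det\nabla\Phi_\ep)(\nabla\Phi_\ep)^{-1}(w\circ\Phi_\ep).
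\]
If $w$ is solenoidal and vanishes on $K$, then $\Pi_\ep w$ is solenoidal and vanishes within distance $2\kappa\ep$ of $K$. As $\ep\to0$, we have $\Pi_\ep\to I$ strongly on $H^1$, and $(I-\Pi_\ep)/\ep$ converges strongly as an operator from $H^1$ to $L^2$.

Let $\widetilde u(t)$ be the result of applying $\Pi_{\sqrt h}$ to $u(t)$ in the frame of the body. Put
\[
e=u-\widetilde u,\qquad\partial_hu=u(\cdot+h)-u,\qquad\overline u(t)=\frac1h\int_t^{t+h}u\,d\tau.
\]
As $h\to0$, both $\widetilde u$ and $\overline u$ tend to $u$ in $L^2_{loc}(H^1)$, and $h^{-1/2}e$ converges in $L^2_{loc}(L^2)$. Therefore $\partial_h\widetilde u\to0$ and $h^{-1/2}\partial_he\to0$ in these respective spaces. For a.e. $t$, both $\widetilde u(t)$ and $\widetilde u(t+h)$ are admissible test fields on $[t,t+h]$, by \eqref{H2}. Hence
\[
h^{-1}\|\partial_hu\|_2^2=-\langle\nabla\overline u,\nabla\partial_h\widetilde u\rangle+h^{-1}\langle\partial_hu,\partial_he\rangle,
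\]
which shows that $h^{-1/2}\partial_hu\to0$ in $L^2_{loc}(L^2)$. It follows that
\[
h^{-1}\partial_h\|u\|_2^2=-2\langle\nabla\overline u,\nabla\widetilde u\rangle+2h^{-1}\langle\partial_hu,e\rangle+h^{-1}\|\partial_hu\|_2^2\to-2\|\nabla u\|_2^2
\]
in $L^1_{loc}$. So $\|u\|_2^2$ has a nonpositive distributional derivative and vanishes for $t<s$. Thus $u=0$.
\end{proof}

\end{document}
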